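\documentclass[11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,url,mathtools}

\title[Monotone runs at consecutive shifted primes]{Monotone runs at consecutive shifted primes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\newcommand\Hh{\mathcal{H}}
\newcommand\Tt{\mathcal{T}}
\newcommand\Prob{\mathbf{Pr}}
\newcommand\E{\mathbf{E}}
\newcommand\one{\mathbf{1}}
\newcommand{\md}[1]{\ (\mathrm{mod}\ #1)}
\renewcommand{\phi}{\varphi}

\begin{document}

\begin{abstract}
Pollack and Thompson proved that each of $\phi(p-1)$, $\sigma(p-1)$, $\omega(p-1)$, and $\tau(p-1)$ increases along arbitrarily long runs of consecutive primes $p$, and decreases along others. We give a short proof in which one construction serves for all four functions. The only deep inputs are Maynard's original sieve inequality, used without modification, and the classical Bombieri--Vinogradov theorem.
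\end{abstract}

\maketitle

\section{Introduction}

Many familiar arithmetic functions can be made to rise or fall along a string of consecutive integers; see, for instance, De Koninck and Luca \cite{DL14}. Strings of consecutive primes are much harder to control. The sieve of Maynard \cite{maynard15} and Tao places many primes in an interval of bounded length, and Banks, Freiberg, and Turnage-Butterbaugh \cite{BFTB15} observed that congruence conditions can force these primes to be consecutive. Building on this, Pollack and Thompson \cite{PT15} proved the following theorem, in which $p_n$ denotes the $n$th prime.

\begin{thm}\label{thm:main}
Let $f$ be one of $\phi$ (Euler's function), $\sigma$ (the sum of divisors), $\omega$ (the number of distinct prime factors), and $\tau$ (the number of divisors). Given $K$, there are infinitely many $n$ with
\[ f(p_n-1) < f(p_{n+1}-1) < \dots < f(p_{n+K-1}-1), \]
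and infinitely many $n$ with
\[ f(p_n-1) > f(p_{n+1}-1) > \dots > f(p_{n+K-1}-1). \]
\end{thm}

The purpose of this note is to give a simpler proof. It shows slightly more: there are runs along which $\sigma$, $\omega$, and $\tau$ all increase while $\phi$ decreases, and runs along which all four directions are reversed.

We keep the general plan of \cite{PT15}, which contains the only earlier proof known to us. One regards sieve weights as a probability measure on $[N,2N)$, prescribes the small prime factors of each shifted prime by congruences, and shows that the other prime factors rarely upset the resulting order. For $\omega$ and $\tau$, Pollack and Thompson prescribe more than $\log\log N$ prime factors, and their modulus exceeds every power of $\log N$. They therefore rework Maynard's argument, setting aside a possible exceptional character and invoking a refined Bombieri--Vinogradov theorem. To control the other prime factors, they diagonalize the sieve's quadratic form again under extra coprimality conditions. For $\tau$ they also need a mean-square bound for the weights and a count of integers with many repeated prime factors.

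Three observations let us dispense with all of these steps.
\begin{enumerate}
\item A sieve weight that finds many primes in one residue class can be moved to any other class with the same small modulus, barring local obstructions. So Maynard's inequality can be used just as he proved it.
\item To a given modulus, the weight assigns essentially the same mass to every class that it does not sieve. So divisibility probabilities can be estimated by counting classes, without evaluating any sieve sum.
\item The prescribed primes need only outweigh the \emph{fluctuations} of $\omega$, and not its mean. Tur\'an's second moment method \cite{turan34} then makes a modulus below $\log N$ sufficient.
\end{enumerate}

Maynard already remarked in \cite{maynard15} that his method tolerates moduli of this size, and more uniform versions of the sieve are worked out in \cite{maynard16, BFM16}. The point of (1) is that the range we need follows formally from the original inequality. For consecutive integers, second moments in arithmetic progressions were used to study the local behavior of $\omega$ by Erd\H{o}s, Pomerance, and S\'ark\"ozy \cite{EPS97}. Moments of $\omega$ under weights of Maynard's type appear in recent work of Tao and Ter\"av\"ainen \cite{TT25} and of Lau \cite{lau26}, who treat higher prime powers by an observation akin to (2).

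\subsection*{Notation}
The letters $p$ and $p'$ denote primes, $(a,b)$ is a greatest common divisor, and $\log_2$ and $\log_3$ are iterated logarithms. We put $\ell(m)\coloneqq\sum_{p\mid m}1/p$. The integer $N$ is always sufficiently large, and $o(1)$ refers to $N\to\infty$. Implied constants may depend on fixed parameters, such as $K$ and the set $\Hh$ below.

\section{Preliminaries}

\subsection{The results of Maynard and Bombieri--Vinogradov}
Fix a set $\Hh=\{h_1,\dots,h_k\}$ of $k$ nonnegative integers, and write
\[ P(n)\coloneqq\prod_{i=1}^k(n+h_i), \qquad X(n)\coloneqq\#\{i: n+h_i\text{ is prime}\}, \qquad W\coloneqq\prod_{p\le\log_3N}p. \]
Call a residue class $u \bmod q$ \emph{allowed} if $(P(u),q)=1$. The set $\Hh$ is \emph{admissible} if there is an allowed class modulo every prime.

\begin{prop}[Maynard]\label{prop:maynard}
For each positive integer $K$ there is a $k_0$ with the following property. Suppose that $\Hh$ is admissible and $k\ge k_0$. For all large $N$, there are an integer $\nu$ and real numbers $\lambda_{d_1,\dots,d_k}\ll(\log N)^k$, vanishing unless $d_1\cdots d_k$ is squarefree and at most $N^{1/6}$, such that
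\begin{equation}\label{eq:maynard}
\sum_{\substack{N\le n<2N\\ n\equiv\nu\md{W}}}(X(n)-K)\,w(n)\ge N, \qquad\text{where}\quad w(n)\coloneqq\bigg(\sum_{d_i\mid n+h_i\ \forall i}\lambda_{d_1,\dots,d_k}\bigg)^2.
\end{equation}
\end{prop}

This is a weak form of \cite[Propositions 4.1 and 4.3]{maynard15} with $R=N^{1/6}$. Combined as in the proof of Proposition 4.2 there, those results give weights for which the sum in \eqref{eq:maynard} is $\gg\phi(W)^kW^{-k-1}N(\log N)^k$. Since $W\ll(\log_2N)^2$, the sum exceeds $N$. The bound on the coefficients is \cite[(5.9) and (6.3)]{maynard15}. Nothing else about the coefficients will be used.

Next, let
\[ E(q)\coloneqq1+\max_{(u,q)=1}\bigg|\sum_{\substack{N\le p<2N\\ p\equiv u\md{q}}}1-\frac1{\phi(q)}\sum_{N\le p<2N}1\bigg|. \]
For fixed $A,C\ge0$ we have
\begin{equation}\label{eq:BV}
\sum_{q\le N^{2/5}}\tau(q)^CE(q)\ll\frac{N}{(\log N)^A}.
\end{equation}
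The case $C=0$ is the Bombieri--Vinogradov theorem \cite[Chapter 28]{davenport00}. The general case follows by Cauchy--Schwarz, since the trivial bound $E(q)\ll N/\phi(q)$ gives $\sum_{q\le N^{2/5}}\tau(q)^{2C}E(q)\ll N(\log N)^{O(1)}$.

\subsection{Moving the weight to another residue class}
The next proposition makes observations (1) and (2) precise.

\begin{prop}\label{prop:move}
Let $K$ and $\Hh$ be as in Proposition \ref{prop:maynard}. Let $Q\le\log N$ be a multiple of $W$, and let $a\bmod Q$ be an allowed class. There is a probability measure on
\[ \Omega\coloneqq\{N\le n<2N: n\equiv a\md{Q}\} \]
with the following properties.
\begin{enumerate}
\item[(i)] $\Prob(X(n)\ge K)\ge1/k$.
\item[(ii)] If $(q,Q)=1$, the probabilities of any two allowed classes modulo $q$ differ by $O(N^{-1/2})$, uniformly in $q$, $Q$, and $a$.
\end{enumerate}
\end{prop}

\begin{proof}
The class $\nu\bmod W$ splits into at most $\log N$ classes modulo $Q$. By \eqref{eq:maynard}, one of these, say $b\bmod Q$, satisfies
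\begin{equation}\label{eq:b}
\sum_{\substack{N\le n<2N\\ n\equiv b\md{Q}}}(X(n)-K)\,w(n)\ge\frac N{\log N}.
\end{equation}

Expand the square defining $w(n)$. Each term is a product $\lambda_{d_1,\dots,d_k}\lambda_{e_1,\dots,e_k}$, which is present when $p\mid n+h_i$ for all $i$ and all $p\mid d_ie_i$. On the class $b\bmod Q$, each condition with $p\mid Q$ holds either always or never. The remaining conditions, if consistent, amount to a single congruence. Discarding the terms that never occur, we find that $w$ agrees on the class $b\bmod Q$ with a function
\[ \tilde w(n)=\sum_j\alpha_j\one_{n\equiv c_j\md{D_j}}, \qquad\text{where}\quad D_j\le N^{1/3},\quad (D_j,Q)=1,\quad D_j\mid P(c_j). \]
In a term with $D_j=D$, all of the $d_i$ and $e_i$ divide $QD$. Hence
\begin{equation}\label{eq:alpha}
\sum_{j:\,D_j=D}|\alpha_j|\ll(\tau(QD)\log N)^{2k}, \qquad\text{and so}\qquad \sum_j|\alpha_j|\ll N^{2/5}.
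\end{equation}
The function $\tilde w$ is defined on all integers and has a period coprime to $Q$. It therefore takes each of its values somewhere on the class $b\bmod Q$, where it equals $w$. Thus $\tilde w\ge0$ everywhere.

We now use $\tilde w$ on the class $a$. For $u\in\{a,b\}$, let $S(u)$ be the sum of $\tilde w(n)$ over $N\le n<2N$ with $n\equiv u\md Q$, and let $S_i(u)$ be the part of this sum in which $n+h_i$ is prime. By \eqref{eq:alpha},
\begin{equation}\label{eq:S}
S(u)=\frac NQ\sum_j\frac{\alpha_j}{D_j}+O(N^{2/5}), \qquad\text{so that}\qquad S(a)=S(b)+O(N^{2/5}).
\end{equation}
We claim that for each $i$,
\begin{equation}\label{eq:Si}
S_i(a)\ge S_i(b)-O(N/(\log N)^2).
\end{equation}
If $(b+h_i,Q)>1$, then $S_i(b)=0\le S_i(a)$. Otherwise, both $a+h_i$ and $b+h_i$ are coprime to $Q$. The $j$th term of $S_i(u)$ is $\alpha_j$ times the number of primes in $[N+h_i,2N+h_i)$ lying in a certain class modulo $QD_j$. This class is reduced exactly when $(c_j+h_i,D_j)=1$, whichever of $a$ and $b$ we take for $u$. So the two prime counts either both vanish or differ by $O(E(QD_j))$. By \eqref{eq:alpha} and \eqref{eq:BV},
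\[ |S_i(a)-S_i(b)|\ll(\log N)^{2k}\sum_{D\le N^{1/3}}\tau(QD)^{2k}E(QD)\ll\frac N{(\log N)^2}, \]
which proves the claim.

From \eqref{eq:b}, \eqref{eq:S}, and \eqref{eq:Si},
\[ \sum_{n\in\Omega}(X(n)-K)\,\tilde w(n)=\sum_{i=1}^kS_i(a)-KS(a)\ge\frac N{2\log N}. \]
As $X\le k$, this implies $S(a)\gg N/\log N$. Give each $n\in\Omega$ the probability $\tilde w(n)/S(a)$. Then $K\le\E[X]\le K-1+k\,\Prob(X\ge K)$, which is (i).

For (ii), let $v\bmod q$ be allowed. A prime dividing both $D_j$ and $q$ divides $P(c_j)$ but not $P(v)$. So if $(D_j,q)>1$, the classes $c_j\bmod D_j$ and $v\bmod q$ are disjoint. Consequently,
\[ \sum_{\substack{n\in\Omega\\ n\equiv v\md q}}\tilde w(n)=\frac N{Qq}\sum_{j:\,(D_j,q)=1}\frac{\alpha_j}{D_j}+O(N^{2/5}). \]
The main term does not depend on $v$, and dividing by $S(a)$ gives (ii).
\end{proof}

\subsection{The unprescribed prime factors}
Put
\[ z\coloneqq\tfrac13\log_2N, \qquad y\coloneqq N^{1/10}, \qquad M\coloneqq\sum_{z<p\le y}\frac1{p-k}. \]
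By Mertens' theorem, $M\ll z$.

\begin{lem}\label{lem:rough}
In Proposition \ref{prop:move}, suppose that $Q$ has no prime factor exceeding $z$. Fix a positive integer $t\notin\Hh$, and let $r_t$ be the largest divisor of $n+t$ composed of primes exceeding $z$. With probability $1-o(1)$,
\begin{equation}\label{eq:rough}
\ell(r_t)\le2, \qquad \tau(r_t)\asymp2^{\omega(r_t)}, \qquad \omega(r_t)=M+O(z^{2/3}).
\end{equation}
\end{lem}

\begin{proof}
Let $p,p'\in(z,y]$, where we permit $p=p'$. Since $P(-t)$ is a fixed nonzero integer, the class $-t$ is allowed modulo $p$ and modulo $pp'$. There are exactly $p-k$ allowed classes modulo $p$, and their union is the event $p\nmid P(n)$. There are at least $(p-k)(p'-k)$ allowed classes modulo $pp'$. So property (ii) gives
\begin{align}
\Prob(p\mid n+t)&=\frac{1-\Prob(p\mid P(n))}{p-k}+O(N^{-1/2}),\label{eq:one}\\
\Prob(pp'\mid n+t)&\le\frac1{(p-k)(p'-k)}+O(N^{-1/2}).\label{eq:two}
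\end{align}
Summed over all $p$ and $p'$, the error terms total $O(y^2N^{-1/2})=o(1)$. In particular,
\[ \sum_{z<p\le y}\bigg(\frac{\Prob(p\mid n+t)}{p}+\Prob(p^2\mid n+t)\bigg)\ll\sum_{p>z}\frac1{p^2}+o(1)=o(1). \]
By Markov's inequality, with probability $1-o(1)$ the prime factors of $n+t$ in $(z,y]$ have reciprocal sum at most $1$, and none of them is repeated. Also, $n+t$ has at most ten prime factors exceeding $y$, counted with multiplicity. This proves the first two assertions, and it shows that $\omega(r_t)=Y+O(1)$, where $Y$ is the number of primes in $(z,y]$ dividing $n+t$.

For every $n\in\Omega$, the integer $P(n)$ has $O(\log N)$ prime factors, so that
\[ \ell(P(n))\le\sum_{p\le\log N}\frac1p+O(1)\ll\log z. \]
Summing \eqref{eq:one} over $p$, and \eqref{eq:two} over $p\ne p'$, we obtain
\[ \E[Y]=M+O(\log z), \qquad \E[Y(Y-1)]\le M^2+o(1). \]
Hence
\[ \E[(Y-M)^2]=\E[Y(Y-1)]-(2M-1)\E[Y]+M^2\ll z\log z. \]
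By Chebyshev's inequality, $|Y-M|\le z^{2/3}$ with probability $1-o(1)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Given $K$, fix an integer $H\ge3$ so large that $(H,2H]$ contains at least $k_0$ primes, and let $\Hh$ be the set of all these primes. This set is admissible: it misses the class $0$ modulo each prime $p\le H$, and it has too few elements to fill all classes modulo a larger prime. Let $\Tt$ be the set of integers in $[H,2H]$ that are not in $\Hh$. The elements of $\Hh$ are odd, so $h-1\in\Tt$ for each $h\in\Hh$.

Fix positive integers $s_t$, for $t\in\Tt$, that are strictly monotone in $t$, and let $s$ be their sum. We may take either $s_t=t$ or $s_t=3H-t$; this choice will determine the direction of the runs.

\subsection{Choice of the residue class}
Deal the primes in $(H,z]$, in increasing order, cyclically into $s$ piles. Any two piles interlace, so their sizes differ by at most $1$, and so do their reciprocal sums. Distribute the piles so that each $t\in\Tt$ receives $s_t$ of them, and let $m_t$ be the product of the primes that $t$ receives. By Mertens' theorem,
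\begin{equation}\label{eq:mt}
\omega(m_t)=\frac{s_t}s\,\pi(z)+O(1), \qquad \ell(m_t)=\frac{s_t}s\log_2z+O(1).
\end{equation}
Put $Q\coloneqq(H!)^H\prod_{t\in\Tt}m_t^2$. The primes dividing $Q$ are exactly those up to $z$, so $W\mid Q$. Since $\prod_{p\le z}p\le4^z$ and $16<e^3$, we also have $Q\le(H!)^H16^z\le\log N$. Define $a\bmod Q$ by
\[ a\equiv0\md{(H!)^H}, \qquad a+t\equiv m_t\md{m_t^2}\quad\text{for all }t\in\Tt. \]

Suppose that $n\equiv a\md Q$, and let $j$ be an integer in $[H,2H]$.
\begin{itemize}
\item A prime $p\le H$ divides $n+j$ to the same power as it divides $j$, because $p^H\mid n$ and $j<2^H$.
\item A prime $p\mid m_t$ divides $n+t$ exactly once. It does not divide $n+j$ for $j\ne t$, because $0<|j-t|\le H<p$.
\end{itemize}
Taking $j\in\Hh$ shows that $a\bmod Q$ is allowed. Taking $j=t\in\Tt$ gives a factorization
\begin{equation}\label{eq:factor}
n+t=u_t\,m_t\,r_t
\end{equation}
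into pairwise coprime parts, where $u_t\mid t$ and $r_t$ is as in Lemma \ref{lem:rough}.

Now apply Proposition \ref{prop:move} and Lemma \ref{lem:rough}. Since $\Tt$ is a fixed finite set, with probability at least $1/k-o(1)$ we have both $X(n)\ge K$ and \eqref{eq:rough} for every $t\in\Tt$. Choose such an $n\in\Omega$. For $t\in\Tt$, the number $n+t$ is composite, since $1<m_t\le Q<N$. So the interval $[n+H,n+2H]$ contains at least $K$ primes, and \emph{every} prime $p$ in it has the form $n+h$ with $h\in\Hh$. For each of these consecutive primes, $p-1=n+t$ with $t=h-1\in\Tt$. It remains to compare the values $f(n+t)$ for $t\in\Tt$.

\subsection{The functions $\phi$ and $\sigma$}
For every positive integer $m$,
\[ \prod_{p\mid m}\Big(1+\frac1p\Big)\le\frac{\sigma(m)}m\le\frac m{\phi(m)}=\prod_{p\mid m}\Big(1-\frac1p\Big)^{-1}, \]
and both products have logarithm $\ell(m)+O(1)$. By \eqref{eq:factor} and \eqref{eq:rough}, $\ell(n+t)=\ell(m_t)+O(1)$. So \eqref{eq:mt} gives
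\begin{align*}
\log\sigma(n+t)&=\log N+\frac{s_t}s\log_2z+O(1),\\
\log\phi(n+t)&=\log N-\frac{s_t}s\log_2z+O(1).
\end{align*}
As $z\to\infty$ with $N$, the numbers $\sigma(n+t)$ are in the same strict order as the $s_t$, and the numbers $\phi(n+t)$ are in the opposite order.

\subsection{The functions $\omega$ and $\tau$}
Again by \eqref{eq:factor}, \eqref{eq:rough}, and \eqref{eq:mt},
\[ \omega(n+t)=M+\frac{s_t}s\,\pi(z)+O(z^{2/3}). \]
Since $u_t$ is bounded and $m_t$ is squarefree, \eqref{eq:rough} also gives $\tau(n+t)\asymp2^{\omega(n+t)}$. Thus the same formula holds for $\log\tau(n+t)/\log2$. Now $M$ does not depend on $t$, and $\pi(z)/z^{2/3}\to\infty$. So the numbers $\omega(n+t)$, and likewise the numbers $\tau(n+t)$, are in the same strict order as the $s_t$.

With $s_t=t$, we have found $K$ consecutive primes $p>N$ along which $\sigma(p-1)$, $\omega(p-1)$, and $\tau(p-1)$ strictly increase and $\phi(p-1)$ strictly decreases. With $s_t=3H-t$, all four directions are reversed. Since $N$ may be arbitrarily large, Theorem \ref{thm:main} follows. \qed

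\begin{thebibliography}{99}

\bibitem{BFM16}
W.~D. Banks, T.~Freiberg, and J.~Maynard, \emph{On limit points of the sequence of normalized prime gaps}, Proc. Lond. Math. Soc. (3) \textbf{113} (2016), 515--539.

\bibitem{BFTB15}
W.~D. Banks, T.~Freiberg, and C.~L. Turnage-Butterbaugh, \emph{Consecutive primes in tuples}, Acta Arith. \textbf{167} (2015), 261--266.

\bibitem{davenport00}
H.~Davenport, \emph{Multiplicative number theory}, third ed., Graduate Texts in Mathematics, vol.~74, Springer-Verlag, New York, 2000.

\bibitem{DL14}
J.-M. De~Koninck and F.~Luca, \emph{Arithmetic functions monotonic at consecutive arguments}, Studia Sci. Math. Hungar. \textbf{51} (2014), 155--164.

\bibitem{EPS97}
P.~Erd\H{o}s, C.~Pomerance, and A.~S\'ark\"ozy, \emph{On locally repeated values of certain arithmetic functions, IV}, Ramanujan J. \textbf{1} (1997), 227--241.

\bibitem{lau26}
C.~F. Lau, \emph{On the number of prime factors of consecutive integers}, preprint (2026), arXiv:2604.15042.

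\bibitem{maynard15}
J.~Maynard, \emph{Small gaps between primes}, Ann. of Math. (2) \textbf{181} (2015), 383--413.

\bibitem{maynard16}
J.~Maynard, \emph{Dense clusters of primes in subsets}, Compos. Math. \textbf{152} (2016), 1517--1554.

\bibitem{PT15}
P.~Pollack and L.~Thompson, \emph{Arithmetic functions at consecutive shifted primes}, Int. J. Number Theory \textbf{11} (2015), 1477--1498; arXiv:1405.4444.

\bibitem{TT25}
T.~Tao and J.~Ter\"av\"ainen, \emph{Quantitative correlations and some problems on prime factors of consecutive integers}, preprint (2025), arXiv:2512.01739.

\bibitem{turan34}
P.~Tur\'an, \emph{On a theorem of Hardy and Ramanujan}, J. London Math. Soc. \textbf{9} (1934), 274--276.

\end{thebibliography}

\end{document}
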